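\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\A}{\widetilde{\mathcal{A}}}
\newcommand{\K}{\widetilde{K}}

\begin{document}

\title{A short proof of invariance for the DGA of a Legendrian knot in a lens space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Licata associated a differential graded algebra to each primitive Legendrian knot in a lens space $L(p,q)$ and showed that its stable tame isomorphism type is a Legendrian invariant. We give a short, self-contained proof of this theorem and of its equivariant refinement. Instead of comparing discs before and after each move of the diagram, we read off the isomorphism between the algebras of two nearby knots from the identity $\partial^2=0$ for the link which they form.
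\end{abstract}

\section{Introduction}

Legendrian knots which share their classical invariants can often be told apart by a differential graded algebra (DGA) generated by their Reeb chords. When the Reeb orbits fiber over a surface, this algebra can be computed from a diagram, and its invariance is traditionally checked one diagram move at a time.

The DGA was introduced for knots in $\R^3$ by Chekanov and Eliashberg \cite{C}, \cite{E}, and Sabloff constructed a version for circle bundles \cite{S}. Licata treated the lens spaces $L(p,q)$, $q\neq1$, where the base has two orbifold points \cite{L1}. Her proof works equivariantly in a cyclic cover. It treats Reidemeister moves and also a \textit{star move}, in which many strands cross a pole at once, and for each move it writes down a candidate isomorphism and matches the discs on the two sides. Licata and Sabloff later extended the invariant to Seifert fibered spaces, again by an analysis of local moves \cite{LS}.

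We give a new proof of the main theorem of \cite{L1}:

\begin{theorem}\label{thm:main}
Let $K$ be a primitive Legendrian knot in $L(p,q)$. The graded stable tame isomorphism type of Licata's DGA $(\cA(K),\partial)$ depends only on the Legendrian isotopy class of $K$.
\end{theorem}

The algebra $\cA(K)$ comes from Sabloff's low-energy DGA $\A(\Lambda)$ of the preimage $\Lambda$ of $K$ in a circle bundle which covers $L(p,q)$. The cyclic covering group $G$ acts on $\A(\Lambda)$, and the same argument proves the second theorem of \cite{L1}:

\begin{theorem}\label{thm:equiv}
Up to $G$-equivalence, $\A(\Lambda)$ depends only on the Legendrian isotopy class of $K$.
\end{theorem}

To compare two nearby knots $\Lambda_-$ and $\Lambda_+$, we place one slightly above the other and consider their union. A chord $c$ then has a copy $c_\pm$ on each knot and a copy $\hat c$ running between them, and
\[
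\partial\hat c=c_+z'+z''c_-+(\text{words in shorter chords}),
\]
where $z'$ and $z''$ are minima of the height between the knots. Set the minima equal to $1$ and the other chords between the knots equal to $0$. The equations $\partial \hat c=0$ can then be solved for the $c_-$. The solution is triangular, hence tame; it involves no choices, hence is equivariant; and it is a chain map because $\partial^2\hat c=0$. The only discs we identify are embedded bigons and thin triangles, and the number of strands through a point plays no role. We do not use the invariance theorem of any earlier paper.

Several ingredients are borrowed. The proof that $\partial^2=0$ is Chekanov's, in Sabloff's setting, and the way a new pair of chords is matched with a stabilization is also Chekanov's. Parallel copies and their thin discs appear in \cite{M}, \cite{EES} and \cite{BC}. In \cite{NRSSZ}, the sum of the minima is the unit of the augmentation category, and isomorphism in that category is related to DGA homotopy. Solving a cocycle equation between two nearby Lagrangians to find a change of coordinates is a method of Cho, Hong and Lau \cite[Section 5]{CHL}. What we add is that these ideas yield the stable tame isomorphism itself, equivariantly and with no list of moves.

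Sections~\ref{sect:back} and \ref{sect:dga} collect definitions and standard facts, with proofs. Section~\ref{sect:lens} reduces both theorems to a local statement, which is proved in Section~\ref{sect:proof}. The last section revisits the star move.

\section{Background}\label{sect:back}

\subsection{Lens spaces}

Give $S^3\subset\mathbb{C}^2$ its standard contact form, whose Reeb orbits are the Hopf circles. The lens space $L(p,q)$ is the quotient by
\[
F(z_1,z_2)=(e^{2\pi i/p}z_1,\,e^{2\pi iq/p}z_2).
\]
Set $k=\gcd(q-1,p)$ and $m=p/k$. Then $F^m$ is the scalar $e^{2\pi i/k}$, so $E=S^3/\langle F^m\rangle$ is a circle bundle $\Pi:E\to S^2$ whose fibers are the Reeb orbits. Scale the contact form $\alpha$ on $E$ so that the fibers have length $1$, and write $d\alpha=\Pi^*\omega$, where $\omega$ is an area form. The map $F$ generates a free action of $G=\Z_m$ on $E$ with quotient $L(p,q)$. This action preserves $\alpha$ and covers a rotation of order $m$ about the poles of $S^2$. The fibers over the poles are the \textit{cores}. When $k=1$, we have $E=S^3$ and $G=\Z_p$.

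A knot $K\subset L(p,q)$ is \textit{primitive} if it generates $H_1(L(p,q))$. Its preimages $\Lambda\subset E$ and $\K\subset S^3$ are then connected. We call such a $\Lambda$ an \textit{invariant knot}. All knots and links below are Legendrian.

By the neighborhood theorem \cite[Theorem 6.2.2]{Ge}, a neighborhood of $K$ is identified, preserving the contact form, with a neighborhood of the zero section in $(J^1K,\,dz-y\,ds)$. The invariant knots near $\Lambda$ are therefore the graphs
\[
j^1f=\{y=f'(s),\ z=f(s)\}
\]
of small $G$-invariant functions $f$ on $\Lambda$.

\subsection{General position}

The projection of a link in $E$ to $S^2$ is an immersion. A \textit{chord} is a Reeb segment $x$ of length $\ell(x)\in(0,1)$ with both ends on the link. Equivalently, it is an ordered pair of distinct branches of the projection through one point. We call the chord \textit{transverse} or \textit{tangent} according to how these branches meet. Since $G$ acts freely on $E$, it acts freely on the chords of an invariant link.

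\begin{definition}
A link is \textit{generic} if the only multiple points of its projection are transverse double points. It is \textit{nearly generic} if all tangencies between branches are quadratic and no three branches through a point are mutually tangent.
\end{definition}

A nearly generic link may have many branches through one point. Its chords are isolated, and so finite in number.

\begin{lemma}\label{lem:gen}
Generic links are dense among invariant links. If two generic invariant knots are isotopic through invariant knots, then they are isotopic through nearly generic invariant knots.
\end{lemma}

\begin{proof}
In the coordinates above, the jets of the projection at distinct points of $K$ can be varied freely and independently, so the multijet transversality theorem \cite[Theorem II.4.13]{GG} applies. For a single link, a tangency, a triple point and an intersection with a core each impose more conditions than there are parameters. In a one-parameter family, the same holds for the following events:
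\begin{itemize}
\item two points of $K$ give a tangency which is not quadratic ($4$ conditions, $3$ parameters);
\item three points of $K$ give mutually tangent branches ($6$ and $4$);
\item two points of $K$ lie on cores ($4$ and $3$);
\item the projection passes through a pole with zero curvature ($3$ and $2$).
\end{itemize}
Perturb the isotopy to avoid these. Branches through a point other than a pole come from distinct points of $K$, so they satisfy the definition. The branches through a pole are the $m$ rotations of a single arc. Two of them are tangent only if they differ by a half turn, and then their curvature vectors are opposite and nonzero, so the tangency is quadratic.
\end{proof}

\section{Differential graded algebras for Legendrian links}\label{sect:dga}

\subsection{Equivalence of semi-free DGAs}

Our DGAs are free unital associative $\Z_2$-algebras on finitely many preferred generators, graded by a cyclic group. An \textit{elementary automorphism} adds to one generator a polynomial of the same degree in the others. A \textit{tame isomorphism} is a graded identification of generators followed by elementary automorphisms. A \textit{stabilization} adjoins generators $e,e'$ with $\partial e=e'$ and $\partial e'=0$. Two DGAs are \textit{equivalent}, or stable tame isomorphic, if after some stabilizations there is a tame isomorphism between them which commutes with the differentials.

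Suppose that $G$ acts on a DGA by freely permuting the generators. A \textit{free stabilization} adjoins a free orbit of pairs $e,e'$. A \textit{$G$-elementary automorphism} is an equivariant graded map which adds to each generator in one orbit a polynomial in the generators outside that orbit; it is a composition of $m$ elementary automorphisms. Using these, together with equivariant identifications of generators, we obtain the notions of \textit{$G$-tame isomorphism} and \textit{$G$-equivalence}.

\begin{lemma}\label{lem:tri}
Let $\lambda$ be a $G$-invariant real function on the generators. Suppose that $\Psi$ is an equivariant graded algebra endomorphism with $\Psi(x)=x+w_x$, where $w_x$ involves only generators $y$ with $\lambda(y)<\lambda(x)$. Then $\Psi$ is a $G$-tame isomorphism.
\end{lemma}

\begin{proof}
List the orbits $O_1,\dots,O_n$ in nondecreasing order of $\lambda$. Let $\psi_j$ agree with $\Psi$ on $O_j$ and fix the other generators. Each $\psi_j$ is $G$-elementary, and $\Psi=\psi_n\circ\dots\circ\psi_1$.
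\end{proof}

\subsection{Sabloff's low-energy DGA}

Let $\Lambda\subset E$ be a generic link. A \textit{polygon} is an orientation-preserving immersion $f:D\to S^2$ of a disc with corners, taken up to reparametrization, whose sides are immersed in $\Pi(\Lambda)$ and whose corners each fill one quadrant at a crossing. One corner is designated positive and the others negative. Traverse $\partial D$ counterclockwise. Label the positive corner by the chord $x$ from the arriving branch to the departing branch, and label each negative corner by the chord from the departing branch to the arriving branch. The negative labels, read starting from $x$, form a word $w(f)=y_1\cdots y_r$. The \textit{defect} of $f$ is
\begin{equation}\label{eq:defect}
n(f)=\ell(x)-\sum_i\ell(y_i)-\int_Df^*\omega .
\end{equation}
The sides of $f$ lift to $\Lambda$, and together with the chords they form a loop in $f^*E\cong D\times S^1$. By Stokes' theorem, $n(f)$ is the degree of this loop in the fiber direction. Thus $n(f)$ is an integer, and $n(f)\leq0$ because $\ell(x)<1$.

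\begin{definition}
The algebra $\A(\Lambda)$ is freely generated by the chords of $\Lambda$. Its differential is the derivation with $\partial x=\sum w(f)$, summed over the polygons of defect zero whose positive corner is labeled $x$.
\end{definition}

These polygons have area less than $1$, so they cover each region of the diagram boundedly many times, and the sum is finite. Since defects are integers, a small perturbation of $\Lambda$ does not change $\A(\Lambda)$. We need the next lemma for links, so we include its standard proof \cite{C}, \cite{S}.

\begin{lemma}\label{lem:d2}
$\partial^2=0$.
\end{lemma}

\begin{proof}
Define a \textit{heart} as a polygon of defect zero with positive corner $x$, except that exactly one corner fills three quadrants. Prolong either side at this corner into the disc, and cut along it until it first meets the boundary or itself. This divides the heart into two polygons, whose new corners fill adjacent quadrants. Declare the new corner positive in the piece which does not contain $x$, so that the two new corners have the same label. The two defects are nonpositive and sum to zero, so both vanish. Thus each heart gives two equal terms of $\partial^2x$, one for each cut.

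Conversely, a term of $\partial^2x$ consists of a polygon for $\partial x$ with a chosen negative corner $y$, and a polygon for $\partial y$. They fill adjacent quadrants at $y$, so they can be glued along a short segment to form a slit disc. Close the slit until its tip reaches a corner on one bank. It cannot reach corners on both banks at once. Such corners would be distinct and would fill adjacent quadrants, so their labels would be either two negative chords of total length $1$, or $x$ and a negative copy of $x$. Both cases are impossible, since the negative corners have total length less than $\ell(x)<1$. We therefore obtain a heart with one of its two cuts. The two constructions are inverse, so the terms of $\partial^2x$ cancel in pairs.
\end{proof}

\subsection{Gradings}\label{sect:grad}

As in \cite{L1}, the grading comes from the lift $\K\subset S^3$. The map $v\mapsto\det_{\mathbb{C}}(\zeta,v)$ trivializes the contact plane at $\zeta\in S^3$. If $\zeta(s)$ parametrizes $\K$, then $\frac1\pi\arg\det(\zeta,\zeta')$ lifts to a continuous function $\theta:\K\to\R/\mu\Z$, where $\mu$ is twice the rotation number of $\K$. Reeb flow for time $t$ multiplies $\zeta$ by $e^{2\pi it/k}$, so it advances this angle by $4t/k$. Lift a chord $x$ to a Reeb segment from $x^0$ to $x^1$ in $S^3$, and set
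\[
u(x)=\theta(x^0)-\theta(x^1)+4\ell(x)/k,\qquad |x|=\lfloor u(x)\rfloor\in\Z/\mu\Z.
\]
The map $F$ changes $\theta$ by a constant, so $|x|$ is independent of the lift and is $G$-invariant. The same formula grades the union of two invariant knots close to $\Lambda$, if we choose their functions $\theta$ close to that of $\Lambda$.

For $k=1$, take the branches at $x$ to be orthogonal. A capping path with rotation $r\in\Z-\frac14$ and defect $n$ then gives $u(x)=2r+4n$. Hence $|x|=2r-\frac12+4n$, and the complementary chord has degree $3-|x|$. These are the formulas of \cite{L1}.

In both cases, $\partial$ has degree $-1$. Indeed, the boundary loop of a polygon of defect zero is contractible in $f^*E$, so it lifts to a loop in $S^3$, along which the tangent line to $\partial D$ makes two half turns. Along a side, the turning is the change in $\theta$. Following the chord at a corner and then turning left through the exterior angle contributes
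\[
\theta(x^1)-\theta(x^0)+|x|+1\ \text{ at }x,\qquad \theta(y_i^0)-\theta(y_i^1)-|y_i|\ \text{ at }y_i .
\]
The values of $\theta$ cancel around the loop, leaving $2=|x|+1-\sum_i|y_i|$.

\section{Invariants for Legendrian knots in lens spaces}\label{sect:lens}

\subsection{The DGA $(\cA(K),\partial)$}

Let $K$ be a primitive knot whose preimage $\Lambda$ is generic, and let $\Gamma=\Pi(\Lambda)/G\subset S^2/G$ be its diagram. The algebra $\cA(K)$ has two generators at each crossing of $\Gamma$. These are the $G$-orbits of chords of $\Lambda$, and they inherit their degrees. The differential counts the discs of defect zero in $(S^2/G,\Gamma)$ which lift to polygons for $\Lambda$, that is, those which are modeled on $z\mapsto z^m$ at each point over a pole and are immersed elsewhere. (In \cite{L1} this condition is phrased using winding numbers, with $S^3$ as the cover. The formulation here, which also makes sense for $k>1$, follows \cite[Section 2.4]{L2} and \cite{LS}.)

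Such a disc has exactly one lift for each lift of its positive corner. Hence the algebra map $\rho:\A(\Lambda)\to\cA(K)$ which sends each chord to its orbit satisfies $\partial\rho=\rho\partial$. In other words, $\cA(K)$ is the quotient DGA obtained by identifying the generators in each orbit.

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:equiv}}

Both theorems follow from a local statement, whose proof occupies Section~\ref{sect:proof}.

\begin{proposition}\label{prop:local}
Each nearly generic invariant knot $\Lambda_0$ has a $C^\infty$ neighborhood in which all generic invariant knots have $G$-equivalent DGAs.
\end{proposition}

By Lemma~\ref{lem:gen}, we may assume that a given isotopy passes only through nearly generic knots. Cover it by a finite chain of open neighborhoods as in Proposition~\ref{prop:local}. Consecutive neighborhoods overlap, and each overlap contains a generic knot. This proves Theorem~\ref{thm:equiv}.

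Under $\rho$, a free stabilization descends to a stabilization, a $G$-elementary automorphism to an elementary automorphism, and an equivariant DGA map to a DGA map. A $G$-equivalence therefore descends to an equivalence, which proves Theorem~\ref{thm:main}. \qed

\section{Proof of Proposition~\ref{prop:local}}\label{sect:proof}

We will construct one generic invariant knot $\Lambda_-$ with the following property: for every generic invariant $\Lambda_+$ close enough to $\Lambda_0$, the DGA $\cA_+=\A(\Lambda_+)$ is $G$-tame isomorphic to a repeated free stabilization of $\cA_-=\A(\Lambda_-)$.

\subsection{The link $\Lambda_-\cup\Lambda_+$}\label{sect:link}

The projection $\Pi(\Lambda_0)$ is a finite graph. Fix an open regular neighborhood $N$ of it. Choose $0<\delta<\frac14$ so that each chord of $\Lambda_0$ is longer than $3\delta$ and each component of $S^2- N$ has area greater than $2\delta$.

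The universal cover $P$ of $N$ is a plane, in which the graph lifts to a tree. We call the lifts of the immersed curve $\R\to\Lambda_0\to N$ \textit{lines}. A line never backtracks, so it is embedded. Distinct lines share no edge, so, lying in a tree, they meet in at most one point. A chord of $\Lambda_0$ corresponds to an ordered pair $(A,B)$ of distinct intersecting lines, up to deck transformations.

Choose a positive $G$-invariant Morse function $h$ on $\Lambda_0$ with no critical point at an end of a chord. At each end of a tangent chord, choose the sign of $h'$ so that passing to $j^1(-\epsilon h)$ pushes this branch of the projection away from the branch tangent to it. This is possible because there is only one such branch, and it stays on one side.

Fix a small $\epsilon>0$, and let $\Lambda_-=j^1f_-$ be a generic invariant knot with $f_-$ very close to $-\epsilon h$. Then let $\Lambda_+=j^1f_+$ be any generic invariant knot with $f_+$ sufficiently small, depending on $\Lambda_-$. After a perturbation which does not change $\cA_+$, the link $\Lambda_-\cup\Lambda_+$ is generic. The function $g=f_+-f_-$ is positive and Morse, with critical points close to those of $h$.

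Each line $A$ has two nearby copies $A_\pm\subset P$, which are lifts of the projections of $\Lambda_\pm$. They meet as follows.

\begin{enumerate}
\item An embedded band around $A$ has coordinates $(s,y)$, with $\omega=ds\wedge dy$, in which $A_\pm$ is the graph of $f_\pm'$. So $A_-$ and $A_+$ cross at the critical points of $g$ and bound a chain of embedded bigons, which we call \textit{beads}. Over each crossing is a chord of length $g(s)$ from $\Lambda_-$ to $\Lambda_+$. We call these the \textit{Morse chords}; each is a \textit{minimum} or a \textit{maximum}.

\item If $A$ and $B$ are disjoint, so are their copies.

\item If $c=(A,B)$ is a transverse chord, each copy of $A$ meets each copy of $B$ once. Write $c_-$ for the chord from $A_-$ to $B_-$, write $c_+$ for the chord from $A_+$ to $B_+$, and write $\hat c$ for the chord from $A_-$ to $B_+$.

\item If $(A,B)$ is a tangent chord, then $A_-$ and $B_-$ have been pushed apart. Thus $A_-$ misses $B_-$ and $B$, and so it also misses $B_+$. The lines $A_+$ and $B_+$ either are disjoint or cross twice, bounding a small embedded bigon. In the second case there is a \textit{new pair} $(a,b)$ of chords from $A_+$ to $B_+$. Here $a$ lies over the corner at which the boundary of the bigon passes from $A_+$ to $B_+$.
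\end{enumerate}

This accounts for all chords of the link except those from $\Lambda_+$ to $\Lambda_-$. Define the \textit{level} $\lambda(x)$ of a chord in this list to be $0$ for a Morse chord, and otherwise to be the length of the nearby chord of $\Lambda_0$. Our perturbations are taken so small that $|\ell(x)-\lambda(x)|<\delta$, and that the bigons in (1) and (4) have area less than $\delta$.

The boundary of a polygon switches between the two knots equally often in each direction. It follows that the chords from $\Lambda_+$ to $\Lambda_-$ generate a differential ideal of $\A(\Lambda_-\cup\Lambda_+)$. \textit{From now on we work modulo this ideal.} For the same reason, $\cA_-$ and $\cA_+$ are sub-DGAs of the quotient, and $\partial$ preserves the bimodule $M$ spanned by the words
\[
u\,z\,v,\qquad u\in\cA_+,\quad z\text{ a chord from }\Lambda_-\text{ to }\Lambda_+,\quad v\in\cA_- .
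\]
By Lemma~\ref{lem:d2}, $\partial^2=0$ on $M$.

\subsection{Leading terms}

\begin{lemma}\label{lem:lead}\
\begin{enumerate}
\item[(a)] A minimum is a cycle, and the differential of a maximum is the sum of the two adjacent minima.
\item[(b)] For each transverse chord $c$ of $\Lambda_0$,
\[
\partial\hat c=c_+z'+z''c_-+r_c,
\]
where $z',z''$ are minima and $r_c\in M$ involves only chords of level less than $\lambda(\hat c)$.
\item[(c)] For each new pair, $\partial a=b+r_a$, where $r_a\in\cA_+$ involves only chords of level less than $\lambda(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a Morse chord, $\hat c$ or $a$. We must find the polygons $f$ contributing to $\partial x$ which have a negative corner $y$ with $\lambda(y)\geq\lambda(x)$. When $x$ is a Morse chord, this includes every contributing polygon.

By (\ref{eq:defect}), the area of $f$ and the lengths of the remaining negative corners add up to $\ell(x)-\ell(y)<2\delta$. So the remaining corners are Morse chords. Moreover, $f$ would cover any component of $S^2-N$ that it met, so it stays in $N$ and lifts to $P$. The sides of the lift follow copies of lines, and the underlying line does not change at a Morse chord. Hence if $x$ lies near the chord $(A,B)$ of $\Lambda_0$, so does $y$. Also $y\neq x$, because the area is positive.

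If $x=a$, it follows that $y=b$ and that $f$ has the same boundary as the bigon in (4). Otherwise, the form of the words in $M$ leaves three possibilities:
\begin{itemize}
\item $x$ is a Morse chord and $w(f)$ is a Morse chord $z$. The boundary follows $A_+$ from $x$ to $z$ and returns along $A_-$.
\item $x=\hat c$ and $w(f)=c_+z$. The boundary follows $B_+$ across a bead of $A$ to $c_+$, follows $A_+$ to $z$, and returns along $A_-$.
\item $x=\hat c$ and $w(f)=zc_-$. The boundary follows $B_+$ to $z$, returns along $B_-$ to $c_-$, and follows $A_-$ across a bead of $B$.
\end{itemize}
Each of these loops goes out along the $+$ copy of a line and comes back along its $-$ copy. Its winding number is $+1$ on the parts of beads along which $g$ decreases on the way out, and $-1$ on those along which $g$ increases. The winding number counts preimages under $f$, so it is never negative. Thus $g$ decreases the whole way, and $z$ is the first minimum reached. In the first case, $x$ must be a maximum and there are two directions of descent. In each of the other cases there is exactly one, because the ends of $c$ are not critical points.

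Every boundary we have found is a simple closed curve, so counting preimages again shows that $f$ is the embedding of the region it encloses. Conversely, each of these regions is a polygon, namely a bead, a piece of a bead or the bigon in (4). Its defect is an integer of absolute value less than $4\delta<1$, so it contributes.
\end{proof}

\subsection{The map $\Phi:\cA_-\to\cA_+$}

An algebra map $\Phi:\cA_-\to\cA_+$ determines a linear map $\eta:M\to\cA_+$ by
\[
\eta(uzv)=\begin{cases}u\,\Phi(v)&\text{if $z$ is a minimum,}\\ 0&\text{otherwise.}\end{cases}
\]
The generators of $\cA_-$ are the chords $c_-$. Define $\Phi$ on them, by induction on level, by
\begin{equation}\label{eq:phi}
\Phi(c_-)=c_++\eta(r_c).
\end{equation}
This makes sense because $\eta(r_c)$ uses only the values of $\Phi$ on chords of lower level. The same induction shows that $\eta(r_c)$ involves only chords of level less than $\lambda(c_+)$, and that $\Phi$ is equivariant.

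It also shows that $\Phi$ is graded. By Lemma~\ref{lem:lead}(a), adjacent minima have the same degree, and hence all minima do. Since $\partial\hat c$ is homogeneous, each term $uzv$ of $\partial \hat c$ in which $z$ is a minimum has $|u|+|v|=|c_-|$.

\begin{lemma}\label{lem:chain}
$\Phi$ is a chain map.
\end{lemma}

\begin{proof}
We have $\eta(\partial z)=0$ for every chord $z$ from $\Lambda_-$ to $\Lambda_+$. This is Lemma~\ref{lem:lead}(a) for the Morse chords, and it is (\ref{eq:phi}) for $z=\hat c$. Set $\Delta=\Phi\partial+\partial\Phi$. The Leibniz rule then gives
\[
(\eta\partial+\partial\eta)(uzv)=\begin{cases}u\,\Delta(v)&\text{if $z$ is a minimum,}\\ 0&\text{otherwise.}\end{cases}
\]
Apply this to $\partial\hat c=c_+z'+z''c_-+r_c$. The left side vanishes, since $\partial^2\hat c=0$ and $\eta(\partial\hat c)=0$. Therefore
\[
\Delta(c_-)=\sum_j u_j\,\Delta(v_j),
\]
where the $v_j$ are words in chords of level less than $\lambda(c_-)$. Now $\Delta(1)=0$ and $\Delta(vv')=\Delta(v)\Phi(v')+\Phi(v)\Delta(v')$, so induction on level shows that $\Delta=0$.
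\end{proof}

\subsection{Stabilization}

For each new pair $(a,b)$, adjoin to $\cA_-$ generators $e_a,e_a'$ with $\partial e_a=e'_a$ and $|e_a|=|a|$. Since $G$ permutes the new pairs freely, this is a sequence of free stabilizations. Extend $\Phi$ by
\[
\Phi(e_a)=a,\qquad \Phi(e'_a)=\partial a=b+r_a .
\]
The extension is an equivariant graded chain map. Identify the generators $c_-$, $e_a$, $e_a'$ with $c_+$, $a$, $b$, respectively; these are all the generators of $\cA_+$. By (\ref{eq:phi}) and Lemma~\ref{lem:lead}(c), $\Phi$ adds to each generator a polynomial in generators of lower level. So $\Phi$ is a $G$-tame isomorphism by Lemma~\ref{lem:tri}. This proves Proposition~\ref{prop:local}. \qed

\section{Example: passing across a core}

Suppose that $m>1$ and that an isotopy of $K$ crosses a core once, with no other degeneration. This is the star move of \cite{L1}. At the moment of crossing, $m$ branches of $\Pi(\Lambda_0)$ pass through a pole.

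If $m$ is odd, these branches are pairwise transverse. There are no new pairs, so the DGAs before and after the move are tame isomorphic without any stabilization. If $m$ is even, opposite branches are tangent, and the $m$ tangent chords form a single $G$-orbit. On one side of the move, $\Gamma$ has one extra crossing, and $\cA(K)$ changes by a single stabilization and a tame isomorphism.

In neither case do we need to know how the perturbed branches divide a neighborhood of the pole. Whatever substitutions the move requires are contained in the terms $\eta(r_c)$ of (\ref{eq:phi}), which never have to be computed.

\end{document}
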